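\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\ID}{\mathsf{I}\Delta_0}
\newcommand{\OM}{\mathsf{OM}}
\newcommand{\BF}{\mathsf{BF}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\Log}{\mathit{Log}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Imp}{\mathsf{Imp}}
\newcommand{\Conj}{\mathsf{And}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{\bf Bounded arithmetic does not prove the consistency of geometry or of the $\lambda$-calculus}
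\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that full bounded arithmetic $\T_2$ does not prove the consistency of elementary geometry, of the theory of real closed fields, of Presburger arithmetic, or of the pure untyped $\lambda$-calculus. These classical theorems are thus universal sentences without feasible proofs, and exponentiation cannot be removed from Friedman's (1999) consistency proof for elementary algebra and geometry. More precisely, each of them implies over $\S^1_2$ all $\forall\Pi^b_1$-consequences of the second-order theory $\V_2$. The results are unconditional.
\end{abstract}

\section{Introduction}

\noindent\textbf{Bounded arithmetic and Hilbert's program.}
Buss's theories $\S^1_2\subseteq\S^2_2\subseteq\cdots$ restrict induction to predicates from the polynomial hierarchy \cite{buss}. Their union $\T_2$ is a conservative extension of $\ID+\Omega_1$. They are the usual yardstick for feasible proofs. They do not prove that exponentiation is total, but they handle syntax well. In particular, the consistency of a formal system $T$ is expressed by a $\forall\Pi^b_1$-sentence $\Con(T)$.

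Hilbert's program fails for arithmetic, but it succeeded for some other basic systems. Finitary consistency proofs come from Presburger's work on addition \cite{presburger}, from Tarski's on real closed fields and elementary geometry \cite{tarski}, and from the Church--Rosser theorem for the $\lambda$-calculus \cite{cr}. Friedman \cite{friedman} showed that $\ID+\exp$ suffices for real closed fields and geometry. This leaves the question whether exponentiation is needed: \emph{do these theorems have feasible proofs?} Quantifier elimination and the search for common reducts are inefficient, but that does not exclude a different argument.

\bigskip\noindent\textbf{Bounded arithmetic and universal sentences.}
The question is an instance of a general problem: show that some true universal sentence of independent interest is unprovable in $\T_2$. Witnessing theorems are of no help, since there is nothing to witness. Pudl\'ak \cite{bottom} stressed this problem. He pointed out that the only known source of such independence is G\"odel's theorem, and that it yields sentences of a very special kind. The following result is typical; see \cite{takeuti} and \cite[Corollary 2.7]{kraexp}.

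\begin{theorem}[Takeuti, Kraj\'i\v{c}ek]\label{thm:sep}
For every $i\ge1$, the theory $\V^i_2$ proves a $\forall\Pi^b_1$-sentence that $\S^i_2$ does not prove.
\end{theorem}

Here $\V^i_2$ is the analogue of $\S^i_2$ for exponentially long strings, represented as sets of numbers. The separating sentences speak about proofs in bounded arithmetic itself.

\bigskip\noindent\textbf{Known results on consistency statements.}
Wilkie and Paris \cite{wp} showed that even $\ID+\exp$ does not prove the consistency of Robinson's arithmetic $\mathsf Q$. Pudl\'ak \cite{note} showed that $\T_2$ does not prove the consistency of $\S^1_2$ for proofs consisting of bounded formulas. Buss and Ignjatovi\'c \cite{bi} showed that $\PV$ does not prove the consistency of a version of $\PV$ without induction. On the positive side, Beckmann \cite{beckmann}, and Beckmann and Yamagata \cite{by}, gave consistency proofs inside $\T_2$ for first-order equational calculi of recursive definitions.

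These results do not decide our question. The theories of Presburger and Tarski are decidable, so they do not interpret $\mathsf Q$. The $\lambda$-calculus is purely equational and has no connectives, quantifiers or induction. As far as we know, none of these consistency theorems was known to be unprovable even in $\S^1_2$.

\bigskip\noindent\textbf{Main contribution.}
We answer the question in the negative. On the first-order side, very little is needed. Let $\OM$ be the theory of \emph{ordered monoids} in the language $0,1,+,<$. Its finitely many axioms state that $+$ is associative and commutative with neutral element $0$, that $<$ is a strict linear order, that $x<y$ implies $x+z<y+z$, and that $0<1$.

Let $\lambda$ be the usual equational calculus of $\beta$-conversion \cite{barendregt}, and let $\Con(\lambda)$ state that it does not derive $\lambda xy.x=\lambda xy.y$. Throughout, proofs and derivations are sequences of lines.

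\begin{theorem}\label{thm:main}\
\begin{enumerate}\itemsep=0pt
\item[(a)] $\T_2$ does not prove $\Con(T)$ for any theory $T$ that interprets $\OM$. This applies to Presburger arithmetic, to the theories of non-trivial ordered abelian groups and of real closed fields, and to Tarski's elementary geometry.
\item[(b)] $\T_2$ does not prove $\Con(\lambda)$.
\end{enumerate}
In fact, all these sentences fail in one and the same model of $\T_2$.
\end{theorem}

Part (b) is a statement about finite trees, with no reference to arithmetic or to predicate logic. All of these sentences were theorems decades before bounded arithmetic was defined.

\bigskip\noindent\textbf{Methods.}
The guiding idea is due to Atserias and M\"uller \cite{am}. They observed that a hypothesis which supplies short descriptions of exponentially long objects lets $\S^1_2$ prove the bounded consequences of $\V^1_2$. By Theorem~\ref{thm:sep}, such a hypothesis is unprovable in $\S^1_2$. Their hypothesis is $\mathsf{EXP}\subseteq\mathsf{P/poly}$, and their descriptions are circuits.

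Our descriptions are formulas and $\lambda$-terms. They exist outright, and the hypothesis is only that reasoning with them is consistent. They can moreover \emph{quantify} over exponentially long objects. We therefore reach all the theories $\V^i_2$, and this lifts the unprovability from $\S^1_2$ to $\T_2$.

We pass through a theory $\BF$ of quantifiers over Boolean functions. It simulates the theories $\V^i_2$ by a propositional translation in the style of \cite{kp}. To simulate $\BF$ in $\OM$ we use the short formulas of Fischer and Rabin \cite{fr}, and check that their basic properties have short proofs.

The $\lambda$-calculus takes more work. Statman \cite{statman} and Mairson \cite{mairson} showed how to \emph{evaluate} higher-order Boolean quantifiers by short terms. We have to \emph{derive the laws} of these quantifiers in polynomially many steps, although evaluation takes doubly exponentially many. The laws hold only for arguments that are truth values, and the calculus has no hypothetical reasoning. We express hypotheses by equations between tables, and we use continuation passing to turn the crucial conditional law into an identity. Our equation for truth values is a relative of the equations for central elements in \cite{ms}.

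\bigskip\noindent\textbf{Additional contributions.}
The proof gives a lower bound on logical strength. Let $\V_2$ be the union of the theories $\V^i_2$.

\begin{theorem}\label{thm:strength}
Let $T$ be $\lambda$ or a theory that interprets $\OM$. Then $\S^1_2+\Con(T)$ proves every $\forall\Pi^b_1$-sentence provable in $\V_2$.
\end{theorem}

We also obtain a natural propositional proof system that Extended Frege cannot be shown to simulate within $\T_2$; see Corollary~\ref{cor:prop}.

\bigskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:bf} defines $\BF$ and relates it to $\V_2$. Sections~\ref{sec:om} and~\ref{sec:lambda} simulate $\BF$ in $\OM$ and in $\lambda$. Section~\ref{sec:unprov} derives Theorems~\ref{thm:main} and~\ref{thm:strength}. Section~\ref{sec:concl} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

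\subsection{Bounded arithmetic}

For background see \cite{buss,krabook,cn}. We allow $\S^1_2$ to use the function symbols of $\PV$. By $n\in\Log$ we mean that $n>1$ and $n=|y|$ for some $y$.

The theory $\V_2$ has a second sort for bounded sets of numbers. It has comprehension and induction for all formulas whose number quantifiers are bounded; set quantifiers are arbitrary and set equality is not used. By binary search, length induction for all these formulas implies induction for all of them \cite{buss}.

We need two standard facts. The first is one direction of the RSUV isomorphism of Takeuti and Razborov; see \cite[Chapter VIII]{cn}. The theory $\V^\infty$ of \cite{cn} has a number sort with $0,1,+,\cdot,\le$ and a sort of finite sets. It consists of the basic axioms and comprehension for all bounded formulas.

\begin{fact}\label{fact:rsuv}
Let $(I,\mathcal S)\models\V^\infty$. Then $\mathcal S$, with sets read as binary expansions, is the universe of a model $N\models\T_2$. The lengths of $N$ form a copy of $I$, and the $i$-th bit of $a\in N$ is $1$ if and only if $i\in a$. Every bounded formula over $N$ is expressed by a bounded formula over $(I,\mathcal S)$.
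\end{fact}

Let $[m]$ be the structure on $\{0,\ldots,m-1\}$ with the order and with addition and multiplication as ternary relations. For $w<2^m$, let $([m],w)$ be its expansion by the set of $1$-bits of $w$. For a fixed first-order sentence $\delta$, the statement $([m],w)\models\delta$ is sharply bounded. The second fact is a formalized version of Fagin's theorem; see \cite[Chapter VI]{cn}.

\begin{fact}\label{fact:nf}
For every $\forall\Pi^b_1$-sentence $\Phi$ there is a first-order sentence $\delta$ such that
$$\S^1_2\vdash\ \neg\Phi\ \leftrightarrow\ \exists m{\in}\Log\ \exists w{<}2^m\ \ ([m],w)\models\delta .$$
\end{fact}

Namely, $\delta$ says that $w$ codes an accepting computation of a polynomial-time machine that checks a counterexample to $\Phi$.

\subsection{Short proofs}

First-order theories have polynomial-time sets of axioms and use a Hilbert calculus. A proof is a sequence of lines, so a line may be used many times.

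Consider a family of lines indexed by syntactic objects and by numbers in $\Log$. It has \emph{short proofs} if some $\PV$-function computes their proofs from the indices, provably in $\S^1_2$. A rule is \emph{cheap} if, in the same sense, the conclusions of its instances have short proofs from the premises. The premises enter only as lines, so the cost does not depend on how they were proved.

The usual derived rules of first-order logic are cheap \cite{lengths}. We use renaming of bound variables, replacement of equals, introduction and elimination of quantifiers, and evaluation of variable-free propositional formulas. We also use instances of a fixed proof with formulas substituted for its predicate symbols.

Each construction below applies polynomially many cheap rules to lines of polynomial size. That the outcome is a proof then follows by quantifier-free induction on the number of steps, which is available in $\S^1_2$. We shall not repeat this remark.

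\section{A theory of Boolean functions}\label{sec:bf}

\begin{definition}
The theory $\BF$ is a many-sorted first-order theory without equality. It has a sort for each $k\ge0$, written in unary and intended for $k$-ary Boolean functions. Sort $0$ has two constants $0$ and $1$. A \emph{bit} is a variable or constant of sort $0$.

The atomic formulas are the bits and the expressions $f(p_1,\ldots,p_k)$, where $f$ is a variable of sort $k\ge1$ and the $p_i$ are bits. Formulas are built with $\to$ and $\forall$. The formula $0$ serves as falsum, and the other logical symbols are abbreviations.

The logical axioms are finitely many propositional schemes, and $\forall x\varphi\to\varphi[t/x]$ for a variable or constant $t$ of the sort of $x$. The rules are modus ponens and the inference from $\chi\to\varphi$ to $\chi\to\forall x\varphi$, for $x$ not free in $\chi$. The remaining axioms are the formula $1$ and
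$$
\begin{array}{ll}
\textit{cases:}&\varphi[0/p]\to(\varphi[1/p]\to\varphi),\\
\textit{pairing:}&\exists f\,\forall\bar p\ \big((f(1,\bar p)\leftrightarrow g(\bar p))\wedge(f(0,\bar p)\leftrightarrow h(\bar p))\big),
\end{array}
$$
where $p$ and $\bar p=(p_1,\ldots,p_k)$ have sort $0$, and $g,h$ have sort $k\ge0$, and $f$ has sort $k+1$.
\end{definition}

\begin{theorem}\label{thm:bf}
$\S^1_2+\Con(\BF)$ proves every $\forall\Pi^b_1$-sentence provable in $\V_2$.
\end{theorem}

The proof uses an auxiliary first-order theory $\A$ with three sorts: \emph{positions} $i,j,\ldots$, \emph{strings} $x,y,\ldots$ and \emph{classes} $X,Y,\ldots$. Positions carry equality and the relations of $[n]$. The other atomic formulas are $x(i)$ and $X(x)$. The axioms are the following, where $\varphi$ is any formula, possibly with parameters.
\begin{enumerate}\itemsep=0pt
\item[(A1)] Every sentence $\sigma$ about positions such that $\S^1_2\vdash\forall n{\in}\Log\ [n]\models\sigma$.
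\item[(A2)] $\exists i\,\varphi(i)\to\exists i\,(\varphi(i)\wedge\forall j{<}i\ \neg\varphi(j))$.
\item[(A3)] $\exists x\,\forall i\ (x(i)\leftrightarrow\varphi)$, for $x$ not free in $\varphi$.
\item[(A4)] $\exists X\,\forall x\ (X(x)\leftrightarrow\varphi)$, for $X$ not free in $\varphi$.
\item[(A5)] $\forall i\,(x(i)\leftrightarrow y(i))\to(X(x)\leftrightarrow X(y))$.
\end{enumerate}
We never arithmetize $\A$; only fixed proofs in it will be used.

For $\delta$ as in Fact~\ref{fact:nf} and $c\ge1$, let $\sigma_{\delta,c}$ be the sentence of $\A$ stating that there are a position $m>1$ and a string $w$ such that the powers $m^2,\ldots,m^c$ exist as positions and $\delta$ holds for $w$ on the positions below $m$.

\begin{lemma}\label{lem:model}
Let $\Phi$ and $\delta$ be as in Fact~\ref{fact:nf}. If $\V_2\vdash\Phi$, then $\A\vdash\neg\sigma_{\delta,c}$ for some $c$.
\end{lemma}

\begin{proof}
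Suppose not. By compactness there is a model $\mathfrak A\models\A$ with a position $m>1$ and a string $w$ such that all standard powers of $m$ exist and $\delta$ holds for $w$ below $m$.

Let $I$ be the set of positions below some standard power of $m$. By (A1), $I$ is closed under addition and multiplication and satisfies the basic number axioms. Let $\mathcal S$ consist of those sets $\{i\mid x(i)\}$ that are bounded by an element of $I$. By (A2), each of them has a least strict upper bound. A bounded formula over $(I,\mathcal S)$, evaluated at arguments below a given bound, involves only numbers and sets below some fixed element of $I$. It is therefore expressed by a formula of $\A$ with parameters. So (A3) gives $(I,\mathcal S)\models\V^\infty$. Let $N\models\T_2$ be given by Fact~\ref{fact:rsuv}.

By (A5), each class $X$ determines a subset of $N$. Let $\mathcal Y$ consist of the sets $\{a\in N\mid a<b\text{ and }X(a)\}$ for classes $X$ and $b\in N$. Consider a formula $\theta(a)$ over $(N,\mathcal Y)$ with bounded number quantifiers, and let $b\in N$. For $a<b$, the formula tests membership in sets only below some fixed $b'\in N$. Classes and members of $\mathcal Y$ have the same traces below $b'$, so the set quantifiers of $\theta$ can be replaced by class quantifiers. Hence $\{a<b\mid\theta(a)\}$ is definable in $\mathfrak A$.

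Now (A4) gives comprehension for $\theta$, and (A2) gives length induction for $\theta$. Thus $(N,\mathcal Y)\models\V_2$, and $N\models\Phi$. But $m$ is a length in $N$, and the restriction of $w$ to the positions below $m$ is an element of $N$. By Fact~\ref{fact:nf}, $N\models\neg\Phi$, a contradiction.
\end{proof}

For $n\in\Log$ we translate a formula $\varphi$ of $\A$, with values below $n$ assigned to its free position variables, into a formula $\langle\varphi\rangle_n$ of $\BF$. An atomic formula about positions becomes its truth value in $[n]$. A string variable $x$ becomes $n$ variables $x_0,\ldots,x_{n-1}$ of sort $0$, and $x(i)$ becomes $x_i$. A class variable $X$ becomes a variable of sort $n$, and $X(x)$ becomes $X(x_0,\ldots,x_{n-1})$. Position quantifiers become conjunctions and disjunctions, string quantifiers become blocks of $n$ quantifiers, and class quantifiers are kept. For fixed $\varphi$ the size is polynomial in $n$.

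\begin{lemma}\label{lem:trans}
If $\A$ proves the sentence $\sigma$, then the formulas $\langle\sigma\rangle_n$ have short proofs in $\BF$.
\end{lemma}

\begin{proof}
Fix an $\A$-proof of $\sigma$. We treat its finitely many lines in turn, each under all of the polynomially many assignments to its free position variables.

Propositional steps are preserved, and equality axioms become trivial tautologies. A quantifier axiom or rule for positions becomes the elimination or introduction of a conjunction. For strings it becomes $n$ quantifier steps of $\BF$, and for classes one such step.

An axiom (A1) becomes a variable-free formula that is true, provably in $\S^1_2$. An axiom (A2) becomes, up to constants, an instance of
$$\textstyle\bigvee_{i<n}q_i\ \to\ \bigvee_{i<n}\big(q_i\wedge\bigwedge_{j<i}\neg q_j\big),$$
which is proved by adding one $q_i$ at a time.

If $p$ is not free in $\psi$, then $\exists p\,(p\leftrightarrow\psi)$ follows from $(0\leftrightarrow\psi)\vee(1\leftrightarrow\psi)$. Combining $n$ such formulas gives (A3). Cases on $p$ and on $q$ give
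$$(p\leftrightarrow q)\to\big(X(\ldots,p,\ldots)\leftrightarrow X(\ldots,q,\ldots)\big),$$
and $n$ such formulas give (A5).

For (A4), let $\psi(p_1,\ldots,p_n)$ be the translation of $\varphi$. For $k\le n$ and a fresh $f$ of sort $k$, put
$$\chi_k:=\ \forall p_1\cdots p_{n-k}\ \exists f\ \forall p_{n-k+1}\cdots p_n\ \big(f(p_{n-k+1},\ldots,p_n)\leftrightarrow\psi\big).$$
We have just proved $\chi_0$. Given $\chi_k$, instantiate $p_{n-k}$ by $1$ and by $0$ to get witnesses $g$ and $h$. Pairing yields $f$, and cases on $p_{n-k}$ show that $f$ witnesses $\chi_{k+1}$. Finally, $\chi_n$ is the translation of (A4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bf}]
Let $\V_2\vdash\Phi$. Choose $\delta$ by Fact~\ref{fact:nf} and $c$ by Lemma~\ref{lem:model}. Argue in $\S^1_2$ and assume $\neg\Phi$. Take $m$ and $w$ with $([m],w)\models\delta$, and let $n:=m^c+1$. By Lemma~\ref{lem:trans}, $\BF$ proves $\langle\neg\sigma_{\delta,c}\rangle_n$. It also proves $\langle\sigma_{\delta,c}\rangle_n$: select the disjunct for $m$, instantiate the string by the bits of $w$, and evaluate the resulting true variable-free formula. So $\BF$ is inconsistent.
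\end{proof}

\section{Ordered monoids}\label{sec:om}

\begin{theorem}\label{thm:om}
$\S^1_2\vdash\Con(\OM)\to\Con(\BF)$.
\end{theorem}

We represent a $k$-ary Boolean function by the number below $2^{2^k}$ whose binary expansion is its truth table. Following \cite{fr}, define
\begin{align*}
S_0(x,y)&:=\ y=x+x,\\
S_{k+1}(x,y)&:=\ \exists z\forall v\forall w\ \big((v=x\wedge w=z)\vee(v=z\wedge w=y)\ \to\ S_k(v,w)\big),\\
\Dom_0(x)&:=\ x=0\vee x=1,\\
P_k(x,a,b)&:=\ \forall v\,(v=a\vee v=b\to\Dom_k(v))\ \wedge\ \exists z\,(S_k(a,z)\wedge x=z+b),\\
\Dom_{k+1}(x)&:=\ \exists a\exists b\ P_k(x,a,b),\\
\Val_0(x)&:=\ x=1,\\
\Val_{k+1}(x,p,\bar p)&:=\ \exists a\exists b\exists c\ \big(P_k(x,a,b)\wedge\Val_k(c,\bar p)\\
&\hspace{7em}\wedge((p=1\wedge c=a)\vee(p\ne1\wedge c=b))\big).
\end{align*}
Each of $S_{k+1}$, $\Dom_{k+1}$, $\Val_{k+1}$ contains its own predecessor only once, so all sizes are polynomial in $k$. In $\N$, the formula $S_k(x,y)$ says $y=2^{2^k}x$.

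\begin{lemma}\label{lem:om}
The following have short proofs in $\OM$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $S_k$ is the graph of an additive, strictly increasing function $s_k$.
\item[(b)] $\Dom_k$ is non-empty, and $\Dom_k(a)$ implies $0\le a$ and $a+1\le s_k(1)$.
\item[(c)] If $\Dom_k(a)$, $\Dom_k(a')$ and $a<a'$, then $a+1\le a'$.
\item[(d)] If $P_k(x,a,b)$ and $P_k(x,a',b')$, then $a=a'$ and $b=b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, statements (a)--(c) are immediate from the axioms. We derive (d) for $k$ and (a)--(c) for $k+1$ from (a)--(c) for $k$. The argument is one fixed proof in $\OM$ in which $S_k$ and $\Dom_k$ act as predicate symbols, so the step is cheap.

Write $s:=s_k$. Then $s_{k+1}=s\circ s$, which gives (a). Additivity and cancellation give $s(0)=0$. The elements of $\Dom_{k+1}$ are the sums $x=s(a)+b$ with $a,b$ in $\Dom_k$. There is such an element, and each satisfies $0\le x$ and
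$$x+1\ \le\ s(a)+s(1)\ =\ s(a+1)\ \le\ s(s(1)).$$
This is (b). Let $x'=s(a')+b'$ be another such sum. If $a<a'$, then $x+1\le s(a+1)\le s(a')\le x'$. If $a=a'$ and $b<b'$, then $b+1\le b'$, and again $x+1\le x'$. So $x+1\le x'$ whenever $(a,b)$ lexicographically precedes $(a',b')$. This gives (c) for $k+1$ and (d) for $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:om}]
Argue in $\S^1_2$ and consider a $\BF$-proof of $0$. Relativize the variables of sort $k$ to $\Dom_k$, and replace each atomic formula $f(\bar p)$ by $\Val_k(f,\bar p)$. In particular, a bit $p$ used as a formula becomes $p=1$. Prefix each line with the assumption that the variables of the proof lie in their domains.

The logical axioms and rules are preserved, since $\OM$ refutes $0=1$. The axiom $1$ becomes $1=1$. Cases follow from $\Dom_0(p)$ by replacement of equals. For pairing, take $f:=s_k(g)+h$. Then $P_k(f,g,h)$ holds, and Lemma~\ref{lem:om}~(d) gives
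$$\Val_{k+1}(f,1,\bar p)\leftrightarrow\Val_k(g,\bar p)\quad\text{and}\quad\Val_{k+1}(f,0,\bar p)\leftrightarrow\Val_k(h,\bar p).$$
The domains are non-empty, so the prefix can be removed from the last line. We obtain an $\OM$-proof of $0=1$.
\end{proof}

\section{The $\lambda$-calculus}\label{sec:lambda}

Terms are identified up to renaming of bound variables. The axioms of $\lambda$ are $s=s$ and $(\lambda x.s)t=s[t/x]$. The rules are symmetry, transitivity, and the inferences from $s=t$ to $su=tu$, to $us=ut$, and to $\lambda x.s=\lambda x.t$.

Two derived rules are cheap. From $s=t$ we get $C[s]=C[t]$ for every term $C$ with a hole. We also get $s[u/x]=t[u/x]$, by way of $(\lambda x.s)u=(\lambda x.t)u$. We use both freely, and we perform routine $\beta$-steps silently.

\begin{theorem}\label{thm:lambda}
$\S^1_2\vdash\Con(\lambda)\to\Con(\BF)$.
\end{theorem}

\subsection{Enumerators}

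Put $\one:=\lambda xy.x$ and $\zero:=\lambda xy.y$. Put $[s,t]:=\lambda z.zst$ and $\Pi:=\lambda ab.[a,b]$. Then $[s,t]\one=s$ and $[s,t]\zero=t$. A Boolean function of arity $j$ is represented by a tree of pairs of depth $j$ with leaves $\one$ and $\zero$. Define the closed terms
$$
\begin{array}{ll}
F_0:=\lambda ck.\,c(k\one)(k\zero),&F_{j+1}:=\big(\lambda Fck.\,Fc(\lambda a.\,Fc(\lambda b.\,k[a,b]))\big)F_j,\\[1ex]
L_0:=\lambda xt.\,tx,&L_{j+1}:=\big(\lambda Lxt.\,L(x\zero)(L(x\one)t)\big)L_j.
\end{array}
$$
Their size is linear in $j$. Intuitively, $F_jck$ uses the operation $c$ to combine the values of $k$ at all $2^{2^j}$ trees of depth $j$. Thus $F_j\Pi k$ is the table of $k$, and $L_jx$ looks up the entry at $x$.

For a term $s$, and with $j$ clear from the context, put
$$s^\flat:=\lambda k.\,L_js(F_j\Pi k)\qquad\text{and}\qquad s^\natural:=\lambda k.\,ks.$$
We write $s\in D_j$ for the \emph{equation} $s^\flat=s^\natural$. It says that looking up $s$ in the table of $k$ is the same as applying $k$ to $s$. For $j=0$ we have $s^\flat=\lambda k.\,s(k\one)(k\zero)$, so $\one\in D_0$ and $\zero\in D_0$ are derivable. At level $j+1$, unfolding the definitions gives
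\begin{equation}\label{eq:pair}
[a,b]^\flat=\lambda k.\,L_jb\,\big(a^\flat(\lambda a'.\,F_j\Pi(\lambda b'.\,k[a',b']))\big).
\end{equation}
Replacing $a^\flat$ by $a^\natural$ turns the right side into $\lambda k.\,b^\flat(\lambda b'.\,k[a,b'])$. Then replacing $b^\flat$ by $b^\natural$ turns it into $[a,b]^\natural$.

\begin{lemma}\label{lem:enum}
For variables $c$ and $h$, the following equations have short derivations:
$$F_jc\,(\lambda x.\,h\,x\,x^\flat)=F_jc\,(\lambda x.\,h\,x\,x^\natural).$$
\end{lemma}

\begin{proof}
For $j=0$ use $\one,\zero\in D_0$. For $j+1$ the left side equals
$$F_jc\,\big(\lambda a.\,F_jc\,(\lambda b.\,h\,[a,b]\,[a,b]^\flat)\big).$$
Expand $[a,b]^\flat$ by \eqref{eq:pair}. A substitution instance of the equation for $j$, applied to the outer $F_j$, replaces $a^\flat$ by $a^\natural$. A second instance, applied to the inner $F_j$, replaces $b^\flat$ by $b^\natural$. The result equals the right side. Both instances come from the same earlier line, so each level adds polynomially many symbols.
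\end{proof}

We also need the familiar fusion law for folds.

\begin{lemma}\label{lem:fusion}
Let $G,C,C'$ be fixed closed terms such that $G(Cuv)=C'(Gu)(Gv)$ is derivable for variables $u,v$. Then, for a variable $k$, the equations $G(F_jCk)=F_jC'(\lambda x.\,G(kx))$ have short derivations.
\end{lemma}

\begin{proof}
The case $j=0$ is an instance of the assumption. Two instances of the equation for $j$ give
\begin{align*}
G(F_{j+1}Ck)&=F_jC'\big(\lambda a.\,G(F_jC(\lambda b.\,k[a,b]))\big)\\
&=F_jC'\big(\lambda a.\,F_jC'(\lambda b.\,G(k[a,b]))\big)=F_{j+1}C'(\lambda x.\,G(kx)).\qedhere
\end{align*}
\end{proof}

\subsection{Equations under hypotheses}

A \emph{context} $\Gamma$ is a list $x_1{:}j_1,\ldots,x_r{:}j_r$ of distinct variables with sorts. For each such variable $x$ we reserve a variable $c_x$, which is used for nothing else. Put
$$\Gamma\{s\}:=F_{j_1}c_{x_1}\big(\lambda x_1.\cdots F_{j_r}c_{x_r}(\lambda x_r.\,s)\cdots\big).$$
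We write $\Gamma\vdash s=t$ for the \emph{equation} $\Gamma\{s\}=\Gamma\{t\}$. Intuitively, it says that $s=t$ holds whenever the $x_i$ are trees of the given depths. For empty $\Gamma$ it is just $s=t$.

\begin{lemma}\label{lem:rules}
The following rules are cheap.
\begin{enumerate}\itemsep=0pt
\item[(R1)] From $s=t$ infer $\Gamma\vdash s=t$. Symmetry and transitivity hold under $\Gamma$.
\item[(R2)] From $\Gamma\vdash s=t$ infer $\Gamma\vdash C[s]=C[t]$, if $C$ binds no variable of $\Gamma$ at its hole.
\item[(R3)] Infer $\Gamma\vdash x\in D_j$, if $x{:}j$ is in $\Gamma$.
\item[(R4)] From $\Delta\vdash s=t$, and from $\Gamma\vdash u_i\in D_{j_i}$ for every $y_i{:}j_i$ in $\Delta$, infer\\ $\Gamma\vdash s[\bar u/\bar y]=t[\bar u/\bar y]$.
\item[(R5)] From $\Gamma\vdash s[\one/x]=t[\one/x]$ and $\Gamma\vdash s[\zero/x]=t[\zero/x]$ infer $\Gamma,x{:}0\vdash s=t$.
\item[(R6)] From $\Gamma,a{:}j,b{:}j\vdash s[[a,b]/x]=t[[a,b]/x]$, with $a,b$ fresh, infer $\Gamma,x{:}j{+}1\vdash s=t$.
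\item[(R7)] From $\Gamma,x{:}j\vdash s=t$ infer $\Gamma\vdash F_jC(\lambda x.s)=F_jC(\lambda x.t)$, for any closed term $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(R1) is clear. Next let $\Gamma=\Gamma_1,x{:}j,\Gamma_2$, and let $z$ be a fresh variable that may occur in $s$. Substitute $c_x$ for $c$ and $\lambda xz.\,\Gamma_2\{s\}$ for $h$ in Lemma~\ref{lem:enum}, and enclose both sides in $\Gamma_1\{\cdot\}$. This gives
\begin{equation}\label{eq:key}
\Gamma\vdash s[x^\flat/z]=s[x^\natural/z].
\end{equation}
Taking $s:=z$ gives (R3).

For $\Delta=y_1{:}j_1,\ldots,y_r{:}j_r$, let $T_\Delta(s)$ be $\Delta\{s\}$ with $\Pi$ substituted for all $c_{y_i}$, and put
$$\ell_\Delta(\bar u,s):=L_{j_r}u_r\big(\cdots(L_{j_1}u_1\,T_\Delta(s))\cdots\big).$$
We make two observations. First, from $\Delta\vdash s=t$ we get $T_\Delta(s)=T_\Delta(t)$ by substitution, and hence $\ell_\Delta(\bar u,s)=\ell_\Delta(\bar u,t)$. Second, the innermost lookup has the form $L_{j_1}u_1(F_{j_1}\Pi(\lambda y_1.s'))$, which equals $u_1^\flat(\lambda y_1.s')$. Replacing $u_1^\flat$ by $u_1^\natural$ turns it into $s'[u_1/y_1]$. After $r$ such replacements, $\ell_\Delta(\bar u,s)$ has become $s[\bar u/\bar y]$.

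For (R2), let $\bar x$ list the variables of $\Gamma$. The first observation and (R1) give
$$\Gamma\vdash C[\ell_\Gamma(\bar x,s)]=C[\ell_\Gamma(\bar x,t)].$$
By \eqref{eq:key}, the replacements of the second observation can be made on both sides. They yield $\Gamma\vdash C[s]=C[t]$.

For (R4), the first observation and (R1) give $\Gamma\vdash\ell_\Delta(\bar u,s)=\ell_\Delta(\bar u,t)$. Now the replacements are justified by the premises $\Gamma\vdash u_i^\flat=u_i^\natural$ and (R2).

For (R5), note that $F_0c_x(\lambda x.s)=c_x\,s[\one/x]\,s[\zero/x]$, and use (R2) twice. For (R6), substitute $c_x$ for both $c_a$ and $c_b$. For (R7), substitute $C$ for $c_x$.
\end{proof}

By (R3) and (R4) we may permute a context and add variables to it. By (R2), membership in $D_j$ passes between terms that are equal under $\Gamma$. Put
$$\Imp:=\lambda uv.\,uv\one,\qquad\Conj:=\lambda uv.\,uv\zero,\qquad Z_0:=\zero,\qquad Z_{j+1}:=(\lambda a.[a,a])Z_j.$$

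\begin{lemma}\label{lem:basic}
The following have short derivations.
\begin{enumerate}\itemsep=0pt
\item[(a)] $a{:}j,\,b{:}j\vdash[a,b]\in D_{j+1}$.
\item[(b)] $x{:}j{+}1,\,p{:}0\vdash xp\in D_j$.
\item[(c)] $Z_j\in D_j$.
\item[(d)] $p_1{:}0,\ldots,p_r{:}0\vdash s\in D_0$, for any fixed term $s$ built from $\bar p,\one,\zero$ by the connectives $\Imp$ and $\Conj$. If $s$ is a tautology, then also $p_1{:}0,\ldots,p_r{:}0\vdash s=\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), make the two replacements in \eqref{eq:pair} by (R3) and (R2). For (b), by (R5) and (R6) it suffices to show that $[a,b]\one$ and $[a,b]\zero$ are in $D_j$, and this is (R3). Part (c) follows level by level from (a) and (R4). For (d), apply (R5) to each $p_i$ and evaluate.
\end{proof}

By (c) and (R4), a variable that does not occur free can be dropped from a context. By (d) and (R4), a fixed tautology equals $\one$ on any terms known to be in $D_0$. Modus ponens is available too: from $\Gamma\vdash s=\one$ and $\Gamma\vdash\Imp\,s\,t=\one$ we get $\Gamma\vdash t=\one$, since $\Imp\,\one\,t=t$. We refer to these last two facts as \emph{propositional reasoning}.

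\subsection{Quantifiers}

The universal quantifier over trees of depth $j$ is $Q_j:=F_j\,\Conj$.

\begin{lemma}\label{lem:quant}
The following rules are cheap, where $x$ is not free in $r$ or $k$.
\begin{enumerate}\itemsep=0pt
\item[(a)] From $\Gamma,x{:}j\vdash s\in D_0$ infer $\Gamma\vdash Q_j(\lambda x.s)\in D_0$.
\item[(b)] From $\Gamma\vdash r\in D_0$ and $\Gamma,x{:}j\vdash\Imp\,r\,s=\one$ infer $\Gamma\vdash\Imp\,r\,(Q_j(\lambda x.s))=\one$.
\item[(c)] From $\Gamma,x{:}j\vdash kx\in D_0$ infer $\Gamma,x{:}j\vdash\Imp\,(Q_jk)(kx)=\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A direct recursion on $j$ would call itself twice in succession, and so take $2^j$ steps. We avoid this by continuation passing. Put
$$
\begin{array}{ll}
\eta:=\lambda uk.\,ku,&\rho:=\lambda mk.\,m(\lambda u.\,u(k\one)(k\zero)),\\[1ex]
B:=\lambda mm'k.\,m(\lambda u.\,m'(\lambda v.\,k(\Conj\,u\,v))),\quad&B':=\lambda mm'.\,B(\rho m)(\rho m').
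\end{array}
$$
At level $0$ we have $s^\natural=\eta s$ and $s^\flat=\rho(\eta s)$. So $s\in D_0$ amounts to $\rho(\eta s)=\eta s$. The following are derivable for variables $u,v,m,m'$:
\begin{equation}\label{eq:cps}
\eta(\Conj\,u\,v)=B(\eta u)(\eta v),\qquad\rho(\rho m)=\rho m,\qquad\rho(B'mm')=B(\rho m)(\rho m').
\end{equation}
In the first, both sides equal $\lambda k.\,k(\Conj\,u\,v)$. For the other two, note that $\rho M=M$ whenever $M=\lambda k.M'$ and $k$ occurs in $M'$ only within $k\one$ and $k\zero$. This applies to $\rho m$ and to
$$B(\rho m)(\rho m')=\lambda k.\,m\big(\lambda u.\,u\ (m'(\lambda v.\,v(k\one)(k\zero)))\ (m'(\lambda v.\,v(k\zero)(k\zero)))\big).$$
Under $\Gamma$ we now have
$$\eta(Q_j(\lambda x.s))\ =\ F_jB(\lambda x.\,\eta s)\ =\ F_jB(\lambda x.\,\rho(\eta s))\ =\ \rho(F_jB'(\lambda x.\,\eta s)).$$
The outer equalities come from Lemma~\ref{lem:fusion} and \eqref{eq:cps}. The middle one comes from the premise and (R7). Since $\rho$ is idempotent, it fixes the last term, and hence the first. This is the conclusion.

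(b) We derive $Q_j(\lambda x.\one)=\one$ level by level, using the previous equation twice. For a fresh $p$, rule (R5) then gives
$$\Gamma,p{:}0\vdash\Imp\,p\,(Q_j(\lambda x.s))=Q_j(\lambda x.\,\Imp\,p\,s).$$
Substitute $r$ for $p$ by (R4). By the second premise and (R7), the right side equals $Q_j(\lambda x.\one)$ under $\Gamma$, and so it equals $\one$.

(c) For $j=0$ we have $Q_0k=\Conj(k\one)(k\zero)$, and $k\one,k\zero\in D_0$ by (R4). The conclusion follows by (R5) and propositional reasoning.

For $j+1$ we merge the two natural recursive calls into one. Take fresh variables $a,p,z$ and put
$$k':=\big(\lambda qz.\ p\ (Q_j(\lambda b.\,q[z,b]))\ (q[a,z])\big)\,k.$$
The premise and Lemma~\ref{lem:basic}~(a) show that $k[a,b]\in D_0$ whenever $a,b$ have sort $j$. By part (a) and (R5) applied to $p$, we get $\Gamma,a{:}j,p{:}0,z{:}j\vdash k'z\in D_0$. The recursive call yields
$$\Gamma,a{:}j,p{:}0,z{:}j\vdash\Imp\,(Q_jk')(k'z)=\one.$$
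By (R4), substitute first $(\one,a)$ and then $(\zero,b)$ for $(p,z)$. With $t:=Q_j(\lambda b.\,k[a,b])$ we obtain, under $\Gamma,a{:}j,b{:}j$,
$$\Imp\,(Q_{j+1}k)\,t=\one\qquad\text{and}\qquad\Imp\,t\,(k[a,b])=\one.$$
The terms $Q_{j+1}k$, $t$ and $k[a,b]$ are in $D_0$, by part (a) and the premise. Propositional reasoning gives $\Imp\,(Q_{j+1}k)(k[a,b])=\one$, and (R6) gives the conclusion.

There is one call per level. Each call lengthens the term $k$ by $O(j)$ symbols and the context by two variables. So the total cost is polynomial.
\end{proof}

\subsection{The translation}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Translate formulas $\varphi$ of $\BF$ into terms $\varphi^*$. Variables are kept, and the constants $1,0$ become $\one,\zero$. For $x$ of sort $j$, put
$$f(p_1,\ldots,p_k)^*:=f\,p_1^*\cdots p_k^*,\qquad(\varphi\to\psi)^*:=\Imp\,\varphi^*\psi^*,\qquad(\forall x\varphi)^*:=Q_j(\lambda x.\varphi^*).$$

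Argue in $\S^1_2$ and consider a $\BF$-proof of $0$. Let $\Gamma$ list all its variables with their sorts. First derive $\Gamma\vdash\varphi^*\in D_0$ for each subformula $\varphi$ of each line. Use Lemma~\ref{lem:basic}~(b) for atomic formulas, Lemma~\ref{lem:basic}~(d) for implications, and Lemma~\ref{lem:quant}~(a) for quantifiers.

Next derive $\Gamma\vdash\varphi^*=\one$ for each line $\varphi$ in turn. The axiom $1$ is trivial. The propositional axioms and modus ponens are handled by propositional reasoning. So are the cases axioms, after applying (R5) to $p$. The quantifier rule is Lemma~\ref{lem:quant}~(b). The quantifier axiom follows from Lemma~\ref{lem:quant}~(c) with $k:=\lambda x.\varphi^*$, and (R4).

A pairing axiom has the form $\neg\forall f\neg\psi$. By Lemma~\ref{lem:quant}~(c), Lemma~\ref{lem:basic}~(a) and (R4),
$$\Gamma\vdash\Imp\ (\forall f\neg\psi)^*\ \big(\Imp\ \psi^*[[g,h]/f]\ \zero\big)=\one.$$
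Since $[g,h]\one=g$ and $[g,h]\zero=h$, the term $\psi^*[[g,h]/f]$ equals the translation of
$$\forall\bar p\ \big((g(\bar p)\leftrightarrow g(\bar p))\wedge(h(\bar p)\leftrightarrow h(\bar p))\big).$$
This formula has short proofs by pure logic. By the cases already treated, its translation equals $\one$ under $\Gamma$. Hence $\Gamma\vdash\Imp\,(\forall f\neg\psi)^*\,\zero=\one$, as required.

The last line gives $\Gamma\vdash\zero=\one$. Dropping all variables from $\Gamma$ leaves a derivation of $\zero=\one$.
\end{proof}

\section{Unprovability}\label{sec:unprov}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
Suppose that $T$ interprets $\OM$, possibly with parameters. As $\OM$ is finitely axiomatized, the interpretation turns an $\OM$-proof of a contradiction into a $T$-proof of a contradiction, provably in $\S^1_2$. So $\S^1_2\vdash\Con(T)\to\Con(\BF)$ by Theorem~\ref{thm:om}. For $T=\lambda$ this implication is Theorem~\ref{thm:lambda}. Now apply Theorem~\ref{thm:bf}.
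\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\T_2\vdash\Con(\BF)$. Then $\S^i_2\vdash\Con(\BF)$ for some $i\ge1$. By Theorem~\ref{thm:bf}, $\S^i_2$ proves every $\forall\Pi^b_1$-consequence of $\V^i_2$, contradicting Theorem~\ref{thm:sep}. So $\T_2+\neg\Con(\BF)$ has a model. By the previous proof, $\Con(\lambda)$ fails in this model, and so does $\Con(T)$ for every $T$ that interprets $\OM$.

Presburger arithmetic and the theory of real closed fields prove the axioms of $\OM$. In a non-trivial ordered abelian group, let $1$ be any positive element. In elementary geometry, take the line through two distinct points with its geometric addition and order \cite{sst}.
\end{proof}

Call a derivation of $(\forall\bar p\,\tau)^*=\one$ a \emph{$\lambda$-proof} of the propositional formula $\tau(\bar p)$. The term on the left reduces to the truth value of $\forall\bar p\,\tau$. By the Church--Rosser theorem, $\lambda$-proofs thus form a sound and complete propositional proof system.

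\begin{corollary}\label{cor:prop}
$\T_2$ does not prove that every formula with a $\lambda$-proof has an Extended Frege proof. The same holds for each quantified propositional calculus $G_i$ in place of Extended Frege.
\end{corollary}

\begin{proof}
$\T_2$ proves the consistency of each of these systems \cite{kp}. It would therefore prove that the formula $0$ has no $\lambda$-proof, and this is $\Con(\lambda)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

G\"odel's theorem reaches universal sentences that do not mention arithmetic at all. It suffices that they assert the consistency of a calculus which can describe exponentially long objects briefly and reason about them briefly. Our proof still rests on diagonalization, through Theorem~\ref{thm:sep}. So it does not provide the new method for independence that Pudl\'ak \cite{bottom} asked for, and it does not separate the levels of $\T_2$.

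Our derivations in $\lambda$ use earlier lines repeatedly. Unfolding them into chains of single $\beta$-steps may cost an exponential, so the following is left open.

\begin{question}
Does $\S^1_2$ prove that no finite sequence of $\beta$-reductions and $\beta$-expansions leads from $\lambda xy.x$ to $\lambda xy.y$?
\end{question}

The method also says nothing about theories that are decidable in polynomial space, such as the theory of dense linear orders. We do not know whether their consistency can be proved feasibly.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{am} A.~Atserias and M.~M\"uller. From G\"odel incompleteness to the consistency of circuit lower bounds. arXiv preprint, April 2026.

\bibitem{barendregt} H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, 1984.

\bibitem{beckmann} A.~Beckmann. Proving consistency of equational theories in bounded arithmetic. \emph{J. Symbolic Logic} 67:279--296, 2002.

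\bibitem{by} A.~Beckmann and Y.~Yamagata. On proving consistency of equational theories in bounded arithmetic. arXiv:2203.04832, 2022.

\bibitem{buss} S.~R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{bi} S.~R. Buss and A.~Ignjatovi\'c. Unprovability of consistency statements in fragments of bounded arithmetic. \emph{Ann. Pure Appl. Logic} 74:221--244, 1995.

\bibitem{cr} A.~Church and J.~B. Rosser. Some properties of conversion. \emph{Trans. Amer. Math. Soc.} 39:472--482, 1936.

\bibitem{cn} S.~Cook and P.~Nguyen. \emph{Logical Foundations of Proof Complexity}. Cambridge University Press, 2010.

\bibitem{fr} M.~J. Fischer and M.~O. Rabin. Super-exponential complexity of Presburger arithmetic. \emph{SIAM-AMS Proceedings} 7:27--41, 1974.

\bibitem{friedman} H.~Friedman. Consistency of algebra/geometry. FOM mailing list, numbered posting 56, 27 August 1999.

\bibitem{kraexp} J.~Kraj\'i\v{c}ek. Exponentiation and second-order bounded arithmetic. \emph{Ann. Pure Appl. Logic} 48:261--276, 1990.

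\bibitem{krabook} J.~Kraj\'i\v{c}ek. \emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}. Cambridge University Press, 1995.

\bibitem{kp} J.~Kraj\'i\v{c}ek and P.~Pudl\'ak. Quantified propositional calculi and fragments of bounded arithmetic. \emph{Z. Math. Logik Grundlag. Math.} 36:29--46, 1990.

\bibitem{mairson} H.~G. Mairson. A simple proof of a theorem of Statman. \emph{Theoret. Comput. Sci.} 103:387--394, 1992.

\bibitem{ms} G.~Manzonetto and A.~Salibra. Applying universal algebra to lambda calculus. \emph{J. Logic Comput.} 20:877--915, 2010.

\bibitem{presburger} M.~Presburger. \"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt. \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves}, 92--101, 1929.

\bibitem{note} P.~Pudl\'ak. A note on bounded arithmetic. \emph{Fund. Math.} 136:85--89, 1990.

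\bibitem{bottom} P.~Pudl\'ak. A bottom-up approach to foundations of mathematics. In \emph{G\"odel '96}, Lecture Notes in Logic 6, 81--97. Springer, 1996.

\bibitem{lengths} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, 547--637. Elsevier, 1998.

\bibitem{sst} W.~Schwabh\"auser, W.~Szmielew and A.~Tarski. \emph{Metamathematische Methoden in der Geometrie}. Springer, 1983.

\bibitem{statman} R.~Statman. The typed $\lambda$-calculus is not elementary recursive. \emph{Theoret. Comput. Sci.} 9:73--81, 1979.

\bibitem{takeuti} G.~Takeuti. Bounded arithmetic and truth definition. \emph{Ann. Pure Appl. Logic} 39:75--104, 1988.

\bibitem{tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{wp} A.~J. Wilkie and J.~B. Paris. On the scheme of induction for bounded arithmetic formulas. \emph{Ann. Pure Appl. Logic} 35:261--302, 1987.

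\end{thebibliography}

\end{document}
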